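\documentclass[reqno,11pt]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essosc}{ess\,osc}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\dist}{dist}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\rho}{\varrho}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Continuity for nonlocal nonlinear diffusion]
{A short proof of continuity for\\ nonlocal nonlinear diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

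\begin{document}

\begin{abstract}
We give a short, self-contained proof of the modulus of continuity found by
Zh.~Li for locally bounded weak solutions to nonlocal porous medium and fast
diffusion equations, with measurable kernels and a tail that is $L^1$ in time.
A single De Giorgi iteration reduces the oscillation, whether or not the
solution is close to zero.
\end{abstract}
\maketitle

\section{Introduction and Main Result}
Fix $q>0$, $s\in(0,1)$, $T>0$ and an open set $E\subset\R^N$. Write
$b(u)=|u|^{q-1}u$, with $b(0)=0$. This paper concerns the equation
\begin{equation}\label{eq}
 \partial_t b(u)+\mathscr Lu=0\qquad\text{in }E_T=E\times(0,T),
\end{equation}
where
\[
 \mathscr Lu(x,t)=\operatorname{P.V.}\int_{\R^N}
 K(x,y,t)\bigl(u(x,t)-u(y,t)\bigr)\dd y
\]
and $K$ is a measurable function such that, for some $C_o,C_1>0$,
\begin{equation}\label{kernel}
 \frac{C_o}{|x-y|^{N+2s}}\le K(x,y,t)=K(y,x,t)\le\frac{C_1}{|x-y|^{N+2s}}
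 \qquad\text{a.e.}
\end{equation}
By the \emph{data} we mean $N,s,q,C_o,C_1$. Our aim is a simple proof of the
following result of Zh.~Li \cite[Theorem~1.1]{Li}. The notation is explained
in Section~\ref{sec:notation}.

\begin{theorem}[Local modulus of continuity]\label{main}
There are $C>1$ and $\beta\in(0,s)$, determined by the data, with the
following property. Suppose that $u$ is a locally bounded, local weak solution
to \eqref{eq}--\eqref{kernel}, that $Q=K_R(x_o)\times(T_1,T_2)\Subset E_T$,
and that $M,\rho>0$ satisfy
\[
 \esssup_Q|u|\le2M,\qquad (x_o,t_o)+Q_{2\rho}(\theta)\subset Q,
 \qquad\text{where }\theta=M^{q-1}.
\]
Then, whenever $0<r<\rho$,
\begin{align}\label{modulus}
 \essosc_{(x_o,t_o)+Q_r(\theta)}u
 &\le CM\Bigl(\frac r\rho\Bigr)^{\beta/2}\\
 &\quad+CM\biggl[\frac1{M^q}
 \int_{t_o-\theta\rho^{2s}(r/\rho)^\beta}^{t_o}\int_{\R^N\setminus K_R(x_o)}
 \frac{|u(y,t)|}{|y-x_o|^{N+2s}}\dd y\dd t\biggr]^{\min\{1,1/q\}}.\notag
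\end{align}
\end{theorem}

\begin{remark}
In \cite{Li} it is assumed that $2M\ge\esssup_Q|u|+C\Tail(u;Q)^{1/q}$. We do
not need the second summand. As in \cite{Li}, all $q>0$ are allowed and $u$
may change sign.
\end{remark}

\subsection{Novelty and Significance}
Continuity for equations of this kind goes back to Athanasopoulos and
Caffarelli \cite{AC}. For rough kernels, globally bounded solutions were
treated by de Pablo, Quir\'os and Rodr\'iguez \cite{dPQR16,dPQR18}, and local
H\"older estimates under a tail bounded in time are due to Kim, Lee and Prasad
\cite{KLP}. When $q=1$, continuity under an $L^1$ tail was proved by Liao
\cite{Liao24b}, building on work of Kassmann and Weidner \cite{KW}.

The proof in \cite{Li} follows the classical division into a regime near zero
and a regime away from zero. Near zero it uses two De Giorgi lemmas, a measure
propagation lemma, a shrinking lemma and a chain of time intervals. Away from
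zero it adapts the oscillation argument of \cite{Liao24b}. The two estimates
are then matched at the scale where the regime changes. The same division is
used in the recent work \cite{SSY} on doubly nonlinear equations.

Here there is only one regime. The proof consists of an energy estimate, one
De Giorgi iteration and one induction over scales, and it quotes no
regularity result or embedding theorem. The new point is the way the
iteration is closed, which makes it insensitive to the degeneracy of $b$.

The tools themselves are known. The energy estimate is a form of
\cite[Proposition~2.1]{Liao24b} and \cite[Proposition~3.1]{Li}. The use of its
mixed term goes back to \cite{CCV,Cozzi,Liao24a}, the time-dependent levels
come from \cite{KW}, and we handle the time derivative by convexity as in
\cite{AL}. Step~1 of Proposition~\ref{osc} is a variant of the usual
propagation of measure, cf.\ \cite[Lemma~3.3]{Liao24b}. Making the tail small
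by asking for only a small gain at each scale is a device from \cite{Sil}.
The closest idea is Liao's observation \cite{Liao26} that nonlocal propagation
of positivity can compensate for degenerate scaling, and so shorten continuity
proofs. For expansion of positivity from the zero level see also
\cite{CDS,SSY}.

\subsection{Method of proof}
Suppose that $u$ takes values in an interval $J$. We map $J$ and $b(J)$
affinely onto $[0,1]$, which amounts to measuring time in units of
$|b(J)|/|J|$. Wherever $J$ lies, the new nonlinearity and its inverse are
H\"older continuous with uniform constants.

To lift the normalized solution above a small level $\delta$, we consider the
measures $Y_n$ of the usual De Giorgi sublevel sets. Up to factors geometric in
$n$, the energy estimate yields two inequalities,
\[
 Y_{n+1}\lesssim\delta^{\min\{1,q\}}\,Y_n
 \qquad\text{and}\qquad
 Y_{n+1}\lesssim\delta^{-\gamma}\,Y_n^{1+2s/N},
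\]
where $\gamma$ depends on the data. The first comes from the mixed term and
has a small constant. The second is superlinear, and pays for the degeneracy
with a power of $\delta$. A weighted geometric mean of the two is superlinear
\emph{and} has a small constant. Hence $Y_n\to0$ for small $\delta$, with no
smallness assumption on $Y_0$. This step is purely nonlocal, and we make no
claim of stability as $s\uparrow1$.

We repeat this reduction until $|b(J)|$ is comparable to the tail of the
initial cylinder. The shrinking time interval in \eqref{modulus} is obtained
at the very end, by starting from a radius between $r$ and $\rho$.

\subsection{Definitions and notation}\label{sec:notation}
As in \cite{Li}, $K_\rho(x_o)$ is the open ball with center $x_o$ and radius
$\rho$, $K_\rho=K_\rho(0)$, and
$Q_\rho(\theta)=K_\rho\times(-\theta\rho^{2s},0)$. We put
\begin{gather*}
 \Tail\bigl(u;K_R(x_o)\times I\bigr)=\int_I\int_{\R^N\setminus K_R(x_o)}
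 \frac{|u(y,t)|}{|y-x_o|^{N+2s}}\dd y\dd t,\\
 \mathcal E_t(v,\phi)=\frac12\iint_{\R^N\times\R^N}
 (v(x)-v(y))(\phi(x)-\phi(y))K(x,y,t)\dd x\dd y,\\
 [\phi]^2=\iint_{\R^N\times\R^N}
 \frac{|\phi(x)-\phi(y)|^2}{|x-y|^{N+2s}}\dd x\dd y,
 \qquad p=\min\{1,q\},\qquad P=\max\{1,q\}.
\end{gather*}
Further, $a_\pm=\max\{\pm a,0\}$ and $v(t)=v(\cdot,t)$. The letters $c,C$
stand for positive constants that depend only on the data and may differ at
each occurrence.

\begin{definition}
A measurable $u:\R^N\times(0,T)\to\R$ in the class
\[
 C_{\loc}\bigl((0,T);L^{q+1}_{\loc}(E)\bigr)\cap
 L^2_{\loc}\bigl((0,T);W^{s,2}_{\loc}(E)\bigr)
\]
is a \emph{local weak solution} to \eqref{eq} if, for all $0<t_1<t_2<T$, the
function $|u|(1+|x|)^{-N-2s}$ is integrable over $\R^N\times(t_1,t_2)$ and
\[
 \int_Db(u)\phi\dd x\Big|_{t_1}^{t_2}
 -\int_{t_1}^{t_2}\!\!\int_Db(u)\partial_t\phi\dd x\dd t
 +\int_{t_1}^{t_2}\mathcal E_t(u(t),\phi(t))\dd t=0
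\]
for all $D\Subset E$ and all nonnegative
$\phi\in L^2(t_1,t_2;W^{s,2}_0(D))\cap W^{1,q+1}(t_1,t_2;L^{q+1}(D))$ with
compact spatial support in $D$.
\end{definition}

\subsection{Structure of the Paper}
Section~\ref{sec:prelim} introduces the normalization and two elementary
inequalities. Section~\ref{sec:energy} derives the energy estimate, and
Section~\ref{sec:dg} turns it into a reduction of oscillation, which is
iterated in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Algebraic inequalities}
For real numbers $a\ne a'$ we have
\begin{equation}\label{power}
 c\,(|a|+|a'|)^{q-1}\le\frac{b(a)-b(a')}{a-a'}\le C(|a|+|a'|)^{q-1}.
\end{equation}
Indeed, by homogeneity it is enough to consider the compact set
$|a|+|a'|=1$, to which the quotient extends as a positive continuous function.
Given $z_*\in\R$, define
\begin{equation}\label{B}
 B(z)=\frac{b(z-z_*)-b(-z_*)}{b(1-z_*)-b(-z_*)}.
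\end{equation}
This function is continuous and strictly increasing, with $B(0)=0$ and
$B(1)=1$.

\begin{lemma}\label{lem:B}
For $0\le z<k\le1$, and with constants independent of $z_*$,
\begin{gather}
 c\,(k-z)^P\le B(k)-B(z)\le C(k-z)^p,\label{holder}\\
 B(k)-B(z)\ge c\,\min\{1,|k-z_*|\}^{P-1}(k-z).\label{slope}
\end{gather}
\end{lemma}
\begin{proof}
Let $d=|k-z_*|+|z-z_*|$ and $d_o=|1-z_*|+|z_*|$. By \eqref{power}, the
quotient $(B(k)-B(z))/(k-z)$ is comparable to $(d/d_o)^{q-1}$. Since
$d\le2d_o$ and $d_o\le d+1$, we have $\frac12\min\{1,d\}\le d/d_o\le2$. So the
quotient lies between $c\min\{1,d\}^{P-1}$ and $C\min\{1,d\}^{p-1}$. It
remains to note that $\min\{1,d\}\ge k-z$ and $d\ge|k-z_*|$.
\end{proof}

\subsection{A level set inequality}
The next lemma takes the place of the Sobolev embedding. It rests on an
observation of Savin and Valdinoci, cf.\ \cite[Lemma~6.1]{DPV}.

\begin{lemma}\label{lem:level}
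If $\phi\in W^{s,2}(\R^N)$ and $h>0$, then
\[
 h^2\,|\{\phi\ge h\}|\le C\,|\{\phi>h/2\}|^{2s/N}\,[\phi]^2 .
\]
\end{lemma}
\begin{proof}
Let $S=\{\phi>h/2\}$; we may assume $|S|>0$. At least half of any ball of
measure $2|S|$ lies outside $S$. Therefore
$\int_{\R^N\setminus S}|x-y|^{-N-2s}\dd y\ge c|S|^{-2s/N}$ for every $x$. Now
restrict the integral $[\phi]^2$ to the pairs with $\phi(x)\ge h$ and
$y\notin S$.
\end{proof}

\subsection{Normalized solutions}
We call $v$ a \emph{normalized solution} if $0\le v\le1$ a.e.\ in
$K_2\times(-1,0)$ and $v$ is a local weak solution to
$\partial_tB(v)+\mathscr Lv=0$ in a neighborhood of the closure of this
cylinder, for some $B$ as in \eqref{B} and some kernel as in \eqref{kernel}.
Then $v$ and $B(v)$ belong to $C([-1,0];L^1(K_2))$, and
\begin{equation}\label{weak}
 \int_{K_1}\bigl(B(v(t_2))-B(v(t_1))\bigr)\phi\dd x
 +\int_{t_1}^{t_2}\mathcal E_t(v(t),\phi)\dd t=0
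\end{equation}
for $-1\le t_1<t_2\le0$ and all nonnegative bounded $\phi\in W^{s,2}(\R^N)$
that vanish outside $K_1$. We measure the exterior values of $v$ by
\[
 \mathcal T(v)=\int_{-1}^0\int_{\R^N}
 \frac{\dist(v(y,t),[0,1])}{|y|^{N+2s}}\dd y\dd t .
\]
The function $1-B(1-z)$ has the form \eqref{B} with $1-z_*$ in place of
$z_*$. Hence $1-v$ is again a normalized solution, and
$\mathcal T(1-v)=\mathcal T(v)$.

\section{The energy estimate}\label{sec:energy}
Let $v$ be a normalized solution. For $z,k\in[0,1]$ and $t\in(-1,0)$ set
\[
 G(z,k)=\int_0^k\bigl(B(\xi)-B(z)\bigr)_+\dd\xi,\qquad
 f(t)=2^{N+2s}C_1\int_{\R^N}\frac{v_-(y,t)}{|y|^{N+2s}}\dd y .
\]
Then $\|f\|_{L^1(-1,0)}\le C\,\mathcal T(v)$, and \eqref{holder} gives
\begin{equation}\label{G}
 c\,(k-z)_+^{P+1}\le G(z,k)\le Ck^{1+p}\,\mathbf 1_{\{z<k\}}.
\end{equation}

\begin{proposition}\label{energy}
Let $k:[-1,0]\to[0,1]$ be absolutely continuous. Let $\zeta:\R^N\to[0,1]$ be
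$L$-Lipschitz, $L\ge1$, and vanish outside $K_r$, $r\le1$. Put
\[
 w=(k-v)_+,\qquad F(t)=\int_{K_1}\zeta^2G(v(t),k(t))\dd x .
\]
Then, for $-1\le t_1<t_2\le0$,
\begin{equation}\label{energy-ineq}
\begin{aligned}
 &F(t_2)+c\int_{t_1}^{t_2}\Bigl([\zeta w]^2
   +\int_{K_1}(v-k)_+\dd y\int_{K_1}\zeta^2w\dd x\Bigr)\dd t\\
 &\qquad\le F(t_1)+CL^2\int_{t_1}^{t_2}k^2\,|\{w(t)>0\}\cap K_r|\dd t\\
 &\qquad\quad+\int_{t_1}^{t_2}\!\!\int_{K_1}
   \zeta^2\Bigl(fw+k'\bigl(B(k)-B(v)\bigr)_+\Bigr)\dd x\dd t .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Let $\phi=\zeta^2w$. This function lies in $L^2(-1,0;W^{s,2}(\R^N))$, takes
values in $[0,1]$, and vanishes outside $K_1$.

\smallskip\noindent\textit{Step 1: the time term.}
We claim that
\begin{equation}\label{chain}
 F(t_2)-F(t_1)\le\int_{t_1}^{t_2}\mathcal E_t(v,\phi)\dd t
 +\int_{t_1}^{t_2}\!\!\int_{K_1}\zeta^2k'\bigl(B(k)-B(v)\bigr)_+\dd x\dd t .
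\end{equation}
For $z_1,z_2\in[0,1]$ we have
$(B(\xi)-B(z_2))_+-(B(\xi)-B(z_1))_+\le\mathbf 1_{\{\xi>z_2\}}(B(z_1)-B(z_2))$.
Integration in $\xi$ shows that
\[
 G(z_2,k)-G(z_1,k)\le(k-z_2)_+\bigl(B(z_1)-B(z_2)\bigr).
\]
Use this with $z_1=v(t)$, $z_2=v(t+h)$ and the level $k(t+h)$, and apply
\eqref{weak} on $(t,t+h)$ to the fixed test function $\phi(t+h)$. Since
$\partial_kG(z,k)=(B(k)-B(z))_+$, we get, for a.e.\ $t\in(t_1,t_2-h)$,
\begin{align*}
 F(t+h)-F(t)&\le\int_t^{t+h}\mathcal E_{t'}\bigl(v(t'),\phi(t+h)\bigr)\dd t'\\
 &\quad+\int_t^{t+h}k'(t')\int_{K_1}\zeta^2
 \bigl(B(k(t'))-B(v(t))\bigr)_+\dd x\dd t' .
\end{align*}
Divide by $h$, integrate over $t\in(t_1,t_2-h)$, and let $h\downarrow0$. As
$F$ is continuous, the left side tends to $F(t_2)-F(t_1)$. The last term tends
to the last term of \eqref{chain}, because $k'\in L^1$ and $B(v)$ is
continuous in $L^1(K_1)$. By Fubini's theorem, the remaining term equals
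\[
 \int_{t_1}^{t_2}\mathcal E_{t'}\bigl(v(t'),\phi_h(t')\bigr)\dd t',\qquad
 \phi_h(t')=\frac1h\int_{(t',t'+h)\cap(t_1+h,t_2)}\phi(t)\dd t .
\]
Here $0\le\phi_h\le1$ and $\phi_h\to\phi$ in $L^2(t_1,t_2;W^{s,2}(\R^N))$. So
the part of the form over $K_2\times K_2$ converges by the Cauchy--Schwarz
inequality. The rest is the integral of $\phi_h$ against
$\int_{\R^N\setminus K_2}(v(x,t')-v(y,t'))K\dd y$, a function in
$L^1(K_1\times(t_1,t_2))$, and it converges by dominated convergence. This
proves \eqref{chain}.

\smallskip\noindent\textit{Step 2: the spatial term.}
Fix $t$ and let $\bar w=(v-k)_+$. From $v=k+\bar w-w$ and $\bar w\phi=0$ we
obtain
\begin{align*}
 (v(x)-v(y))(\phi(x)-\phi(y))
 &=-|\zeta w(x)-\zeta w(y)|^2-\bar w(y)\phi(x)-\bar w(x)\phi(y)\\
 &\quad+w(x)w(y)|\zeta(x)-\zeta(y)|^2 .
\end{align*}
Multiply by $K/2$ and integrate. Since $K\ge c$ on $K_1\times K_1$, the first
three terms contribute at most
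$-c[\zeta w]^2-c\int_{K_1}\bar w\dd y\int_{K_1}\phi\dd x$. The fourth vanishes
unless $x$ or $y$ lies in $K_r$. By symmetry and $w\le k+v_-$, it contributes
at most
\begin{align*}
 &\int_{K_r}w(x)\int_{\R^N}\bigl(k+v_-(y)\bigr)|\zeta(x)-\zeta(y)|^2K\dd y\dd x\\
 &\qquad\le CL^2k^2\,|\{w>0\}\cap K_r|+f\int_{K_1}\zeta^2w\dd x .
\end{align*}
For the part containing $k$ we used $w\le k$ in $K_r$ and
$|\zeta(x)-\zeta(y)|\le L\min\{1,|x-y|\}$. For the other part we used that
$v_-(y)>0$ forces $|y|\ge2$, so that $\zeta(y)=0$ and $|x-y|\ge|y|/2$.
Inserting these bounds into \eqref{chain} gives \eqref{energy-ineq}.
\end{proof}

\section{A De Giorgi lemma reducing the oscillation}\label{sec:dg}
\begin{proposition}\label{osc}
There are $\tau,\delta_*,\varepsilon\in(0,\frac12)$, depending only on the
data, such that every normalized solution with $\mathcal T(v)\le\varepsilon$
satisfies one of the inequalities
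\[
 v\ge\delta_*,\qquad v\le1-\delta_*
\]
almost everywhere in $K_{1/2}\times(-\tau/2,0)$.
\end{proposition}

\begin{proof}
The constants are chosen in the order $\tau,\delta_*,\varepsilon$, and we
shall have $\varepsilon\le\tau$. Passing to $1-v$ if necessary, we assume that
$v(-\tau)\ge\frac12$ on at least half of $K_{1/2}$. We then prove
$v\ge\delta_*$.

\smallskip\noindent\textit{Step 1: mass persists for a short time.}
Consider
\[
 H(z)=G(0,1)-G(z,1)=\int_0^1\min\{B(\xi),B(z)\}\dd\xi\ge0 .
\]
By \eqref{holder}, $H(z)\le Cz^p$ on $[0,1]$, and
$H(z)\ge\frac12B(\frac12)\ge c$ for $z\ge\frac12$. Apply
Proposition~\ref{energy} with $k\equiv1$, $r=1$, $L=2$, and $\zeta=1$ on
$K_{1/2}$. For $t\in(-\tau,0)$ it gives
$F(t)\le F(-\tau)+C(\tau+\varepsilon)$, and hence
\[
 C\int_{K_1}v(t)^p\dd x\ge\int_{K_1}\zeta^2H(v(t))\dd x
 \ge\int_{K_1}\zeta^2H(v(-\tau))\dd x-C\tau\ge c-C\tau .
\]
Fix $\tau$ so that the right side is positive. By H\"older's inequality there
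is $m>0$, depending only on the data, such that
\begin{equation}\label{mass}
 \int_{K_1}v(t)\dd x\ge2m\qquad\text{for all }t\in(-\tau,0).
\end{equation}

\smallskip\noindent\textit{Step 2: the levels and the energy bound.}
Let $\delta$ satisfy
\begin{equation}\label{delta}
 0<\delta\le\min\Bigl\{\frac12,\frac m{2|K_1|}\Bigr\},\qquad
 z_*\notin[\delta/2,3\delta].
\end{equation}
The constants $c,C$ below do not depend on $\delta$. For every level
$k\in[\delta,2\delta]$ and every $t\in(-\tau,0)$, \eqref{mass} and
\eqref{slope} give
\begin{equation}\label{two-facts}
 \int_{K_1}(v-k)_+\dd y\ge m,\qquad
 \bigl(B(k)-B(v)\bigr)_+\ge\mu\,(k-v)_+\quad\text{in }K_1,
\end{equation}
where $\mu=c\,\delta^{P-1}$. Assume for now that
\begin{equation}\label{small-f}
 \|f\|_{L^1(-1,0)}\le\mu\delta/2 .
\end{equation}
For $n\ge0$ define
\begin{gather*}
 k_n(t)=\delta+\frac\delta{2^{n+1}}+\frac1\mu\int_t^0f\dd t',\qquad
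 r_n=\frac12+\frac1{2^{n+1}},\qquad I_n=(-\tau r_n,0),\\
 A_n(t)=\{v(t)<k_n(t)\}\cap K_{r_n},\qquad Y_n=\int_{I_n}|A_n(t)|\dd t .
\end{gather*}
By \eqref{small-f}, $k_n$ takes values in $[\delta,2\delta]$. Apply
Proposition~\ref{energy} with $k=k_n$, $r=r_n$, $L=2^{n+2}$, and $\zeta=1$ on
$K_{r_{n+1}}$. Since $k_n'=-f/\mu$, the last integral in \eqref{energy-ineq}
is nonpositive by \eqref{two-facts}. Choose $t_1\in I_n\setminus I_{n+1}$ with
$|A_n(t_1)|\le2^{n+2}Y_n/\tau$. Then $F(t_1)\le C2^n\delta^{1+p}Y_n$ by
\eqref{G}. Using also $\delta^2\le\delta^{1+p}$ and the first inequality in
\eqref{two-facts}, we arrive at
\begin{equation}\label{dg-energy}
 \sup_{I_{n+1}}F+\int_{I_{n+1}}\Bigl([\zeta w]^2+\int_{K_1}\zeta^2w\dd x\Bigr)\dd t
 \le CX_n,\qquad X_n:=4^n\delta^{1+p}Y_n .
\end{equation}

\smallskip\noindent\textit{Step 3: two inequalities and their geometric mean.}
Let $h_n=k_n-k_{n+1}=2^{-n-2}\delta$. On $A_{n+1}(t)$ we have $\zeta=1$ and
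$w\ge h_n$. So the last term on the left of \eqref{dg-energy} yields
\begin{equation}\label{first}
 Y_{n+1}\le Ch_n^{-1}X_n .
\end{equation}
Next, $F\ge c\int(\zeta w)^{P+1}\dd x$ by \eqref{G} and $\zeta\le1$. Hence
$|\{\zeta w(t)>h_n/2\}|\le Ch_n^{-P-1}X_n$ for $t\in I_{n+1}$, and
Lemma~\ref{lem:level} gives
\[
 h_n^2\,|A_{n+1}(t)|\le C\bigl(h_n^{-P-1}X_n\bigr)^{2s/N}[\zeta w(t)]^2
 \qquad\text{for a.e. }t\in I_{n+1}.
\]
Integrating in time and using \eqref{dg-energy} once more, we find
\begin{equation}\label{second}
 Y_{n+1}\le Ch_n^{-1-\Gamma}X_n^{1+2s/N},\qquad\Gamma=1+\frac{2s(P+1)}N .
\end{equation}
Put $\vartheta=p/(2\Gamma)\in(0,1)$ and $\kappa=2s\vartheta/N$. The product of
\eqref{first} to the power $1-\vartheta$ and \eqref{second} to the power
$\vartheta$ is
\[
 Y_{n+1}\le Ch_n^{-1-p/2}X_n^{1+\kappa}
 \le C_2D^n\delta^{p/2}\,Y_n^{1+\kappa},
\]
where $D=2^{1+p/2}4^{1+\kappa}$ and $C_2$ depends only on the data. We always
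have $Y_0\le|K_1|$. Therefore, if
\begin{equation}\label{delta2}
 C_2\,\delta^{p/2}|K_1|^\kappa\le D^{-1/\kappa},
\end{equation}
then $Y_n\le|K_1|D^{-n/\kappa}$ for all $n$, by induction. As $k_n\ge\delta$
and $r_n\ge\frac12$, it follows that $v\ge\delta$ a.e.\ in
$K_{1/2}\times(-\tau/2,0)$.

\smallskip\noindent\textit{Step 4: choice of the constants.}
Fix $\delta_o$, in terms of the data, so that \eqref{delta2} and the first
condition in \eqref{delta} hold for all $\delta\in(0,\delta_o]$. The intervals
$[\delta/2,3\delta]$ for $\delta=\delta_o$ and for $\delta=\delta_o/8$ are
disjoint. Thus one of these two values also satisfies the second condition in
\eqref{delta}. Set $\delta_*=\delta_o/8$. Since
$\|f\|_{L^1(-1,0)}\le C\varepsilon$, a sufficiently small
$\varepsilon\le\tau$ ensures \eqref{small-f} for both values.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}
Translate $(x_o,t_o)$ to the origin. We first show that there is $\alpha>0$,
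depending only on the data, such that under the hypotheses of the theorem
\begin{equation}\label{frozen}
 \essosc_{Q_r(\theta)}u\le CM\Bigl(\frac r\rho\Bigr)^\alpha
 +CM\Bigl[M^{-q}\Tail\bigl(u;K_R\times(-\theta\rho^{2s},0)\bigr)\Bigr]^{1/P}
\end{equation}
for $0<r<\rho$. Replacing $u$ by $u(\rho x,\theta\rho^{2s}t)/M$ and $R$ by
$R/\rho$, we may suppose that $M=\rho=\theta=1$. Then $R\ge2$ and $|u|\le2$ in
$K_R\times(-1,0)$. Write $\mathcal T_o=\Tail(u;K_R\times(-1,0))$.

\subsection{The intervals and the cylinders}
Take $\tau,\delta_*,\varepsilon$ from Proposition~\ref{osc}, let
$\eta\in(0,\delta_*]$ be a constant to be fixed below, and set
\[
 \lambda=\min\bigl\{\tfrac14,(\tau/4)^{1/(2s)}\bigr\},\qquad
 \rho_j=2^{-q/(2s)}\lambda^j,\qquad\omega_j=4(1-\eta)^j .
\]
We construct closed intervals $[-2,2]=J_0\supset J_1\supset\cdots$ with
$|J_j|=\omega_j$ such that
\begin{equation}\label{induction}
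 u\in J_j\quad\text{a.e. in }
 \mathcal Q_j=K_{2\rho_j}\times(-\theta_j\rho_j^{2s},0),\qquad
 \text{where }\theta_j=\frac{|b(J_j)|}{\omega_j}.
\end{equation}
This holds for $j=0$, because $\theta_0\rho_0^{2s}=\frac12$. Whenever
$J_{i+1}\subset J_i$, we have $\theta_{i+1}\le\theta_i/(1-\eta)\le2\theta_i$.
The choice of $\lambda$ then gives
\begin{equation}\label{nested}
 \mathcal Q_{i+1}\subset
 K_{\rho_i/2}\times\bigl(-\tfrac\tau2\theta_i\rho_i^{2s},0\bigr)
 \subset\mathcal Q_i .
\end{equation}

\subsection{The tail estimate and the induction step}
Suppose that $J_0,\dots,J_j$ have been constructed. For
$t\in(-\theta_j\rho_j^{2s},0)$ and $0\le i\le j$ let
\[
 g_i(t)=\int_{\R^N}\frac{\dist(u(y,t),J_i)}{|y|^{N+2s}}\dd y .
\]
By \eqref{induction} and \eqref{nested}, the integrand vanishes in
$K_{2\rho_i}$. For $i\ge1$ we have
$\dist(u,J_i)\le\dist(u,J_{i-1})+2\eta\omega_i$, and so
$g_i\le g_{i-1}+C\eta\omega_i\rho_i^{-2s}$. The numbers $\omega_i\rho_i^{-2s}$
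at least double at each step, since $(1-\eta)\lambda^{-2s}\ge2$. Moreover,
$\dist(u,J_0)$ vanishes in $K_R$ and never exceeds $|u|$. Summing over $i$,
we get
\begin{equation}\label{tail}
 g_j(t)\le\int_{\R^N\setminus K_R}\frac{|u(y,t)|}{|y|^{N+2s}}\dd y
 +C_3\,\eta\,\omega_j\rho_j^{-2s},
\end{equation}
where $C_3$ depends only on $N$ and $s$. We now fix
$\eta=\min\{\delta_*,\varepsilon/(2C_3)\}$.

Write $J_j=[a,a+\omega_j]$ and consider
\[
 v(x,t)=\frac{u(\rho_jx,\theta_j\rho_j^{2s}t)-a}{\omega_j}.
\]
By the homogeneity of $b$, the function $(b(a+\omega_jz)-b(a))/|b(J_j)|$ is
the function $B(z)$ in \eqref{B} with $z_*=-a/\omega_j$. The choice of
$\theta_j$ thus makes $v$ a normalized solution, with kernel
$\rho_j^{N+2s}K(\rho_jx,\rho_jy,\theta_j\rho_j^{2s}t)$. A change of variables
and \eqref{tail} give
\[
 \mathcal T(v)=\frac1{|b(J_j)|}\int_{-\theta_j\rho_j^{2s}}^0g_j(t)\dd t
 \le\frac{\mathcal T_o}{|b(J_j)|}+\frac\varepsilon2 .
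\]
If $|b(J_j)|<2\mathcal T_o/\varepsilon$, we stop. Otherwise
Proposition~\ref{osc} applies to $v$. In view of \eqref{nested} and
$\eta\le\delta_*$, it shows that \eqref{induction} holds at the index $j+1$,
with $J_{j+1}$ equal to $[a+\eta\omega_j,a+\omega_j]$ or to
$[a,a+(1-\eta)\omega_j]$.

\subsection{An explicit modulus of continuity}
Since $J_j\subset[-2,2]$, inequality \eqref{power} gives
$|b(J_j)|\ge c\,\omega_j^P$, and hence $\theta_j\ge c\,2^{-j(P-1)}$. So there
is $c_o\in(0,1)$, depending only on the data, such that
\[
 Q_r(1)\subset\mathcal Q_j\quad\text{if }r\le c_o\sigma^j,
 \qquad\text{where }\sigma=2^{-(P-1)/(2s)}\lambda .
\]
Define $\alpha>0$ by $\sigma^\alpha=1-\eta$. For $r>c_o$, estimate
\eqref{frozen} follows from $|u|\le2$. For $r\le c_o$, choose $n\ge0$ with
$c_o\sigma^{n+1}<r\le c_o\sigma^n$. If the construction reaches $J_n$, then
\[
 \essosc_{Q_r(1)}u\le\omega_n=4\sigma^{n\alpha}\le Cr^\alpha .
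\]
If it stops at some $j<n$, then
\[
 \essosc_{Q_r(1)}u\le\omega_j\le C|b(J_j)|^{1/P}\le C\,\mathcal T_o^{1/P}.
\]
This proves \eqref{frozen}.

Finally, return to the original variables and let
\[
 \beta=\min\{\alpha,s/2\},\qquad
 \rho'=\rho\,(r/\rho)^{\beta/(2s)}\in(r,\rho).
\]
The hypotheses of the theorem also hold for the radius $\rho'$, so we may use
\eqref{frozen} with $\rho'$ in place of $\rho$. We have
\[
 \Bigl(\frac r{\rho'}\Bigr)^\alpha\le\Bigl(\frac r\rho\Bigr)^{\beta/2},\qquad
 \theta(\rho')^{2s}=\theta\rho^{2s}\Bigl(\frac r\rho\Bigr)^\beta,\qquad
 \frac1P=\min\{1,1/q\},
\]
and \eqref{modulus} follows.\hfill$\square$

\end{document}
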